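# Dependence, Restriction and History for Reversible Process Calculi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keys and proof labels give two syntactic views of causality in CCS. Aubert, Phillips and Ulidowski derived a bisimulation from each, Key-Preserving (KP) and Dependence-Preserving (DP), and stated that the two agree on standard processes. We show that this statement is false, and replace it with a characterisation that holds for all standard processes. DP bisimulation compares a new event with the maximal past events only. We prove that KP bisimilarity is recovered by also comparing it with the past events whose continuation uses a name restricted around them. In particular, KP and DP do agree in the absence of restriction, even with communication. The number of extra comparisons is optimal: when $n$ such events are matched, $n$ comparisons per transition suffice, and $n-1$ may fail however they are chosen. This yields an infinite strict hierarchy that starts at DP and converges to KP.

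**Keywords.** Concurrency, Process algebras, Reversibility, Causality, History preserving bisimulation

## 1 Introduction

History Preserving (HP) bisimulation [12, 17] asks two concurrent systems to match each other's actions together with the causes of those actions. Its definition carries the whole past of a computation, and it is natural to ask how much of that past can be forgotten. This paper addresses the question for the Calculus of Communicating Systems (CCS).

The reversible calculus CCSK [16] is a convenient setting, since its processes record their past by means of keys. Aubert, Phillips and Ulidowski [4] use it to define two bisimulations. *KP bisimulation* preserves the order on all keys, and is their rendering of HP bisimulation. *DP bisimulation* only preserves dependence between each new event and the currently maximal events. Their main theorem on bisimulations [4, Sect. 7.2] states that the two agree on standard processes, that is, on CCS.

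That statement cannot be strengthened as it stands, because one of its implications fails. We correct it and measure the gap.

1. The processes $a.\tau\mid\tau$ and $(a.(\tau\mid c)\mid c\mid\bar c)\backslash c$ are DP bisimilar but not KP bisimilar (Theorem 4.2).
2. Call a prefix *entangled* if its continuation uses a name restricted around it. Adding the entangled events to those inspected by DP gives exactly KP bisimilarity, on all standard processes (Theorem 5.3). The statement of [4] follows whenever no prefix is entangled.
3. When at most $n$ matched pairs of events are entangled, $n$ extra comparisons per transition are sufficient and, in the worst case, necessary (Theorem 6.4). No fixed number suffices for all of CCS, even if all events within a fixed distance of the maximal ones are inspected too (Theorem 6.3).

The second result is the main one. The matching built by its game need not preserve causal order, so the proof has to construct a different matching.

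After discussing earlier work, we recall the calculus and present both bisimulations in a common format. The three results then receive one section each. Proofs are given in the appendices.

## 2 Background and Related Work

Proof labels go back to Boudol and Castellani [7], and the order on keys to Lanese and Phillips [14]. The theory of independence and key ordering in [4] has since been expanded and partly machine-checked [2]. We rely on one result of that theory, recalled as Fact 3.3, and our counterexamples do not affect it. Other work by the authors of [4] characterises HP bisimulation and its hereditary variant using reverse transitions [5], whereas our games only move forwards. DP bisimulation was inspired by a definition for the applied $\pi$-calculus [3, Sect. 4.3], which also drops an event as soon as a later one depends on it. We are not aware of an earlier counterexample to the coincidence of KP and DP.

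Decision procedures for HP bisimilarity shorten histories by keeping the events that can still be immediate causes [15, 18]. Theorem 5.3 allows more to be forgotten: a non-maximal event that is not entangled on either side can be dropped even if it immediately causes future events.

For finite processes with neither communication nor restriction, Aceto [1] proved that timed, distributed and causal equivalences coincide. The corresponding special case of Corollary 5.4 is to be expected from his result. Our proof borrows two classical tools: terms annotated with causes, from Darondeau and Degano [9] and Kiehn [13] (see also [6]), and local and concurrent residuals, from Castellani and Hennessy [8]. Restriction prevents those residuals from being separated in general. Our contribution is to combine the two tools so that annotations persist only where separation may fail.

Several other results concern the neighbourhood of HP bisimilarity. Fröschle and Hildebrandt [11] obtain a strict hierarchy of *finer* equivalences by bounding backtracking. Zouari, van Glabbeek and Ziemiański [19] define finitely many equivalences between ST and HP bisimilarity on higher dimensional automata. Esposito and Bernardo [10] show that a different observation, backward ready multisets, is not enough to capture HP bisimilarity. Our hierarchy is infinite, consists of equivalences coarser than HP, and is strict already on finite CCS terms.

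## 3 CCSK with Proof Labels and Its Bisimulations

### 3.1 Transitions, Dependence and Causes

Actions $\alpha$ are names $a$, co-names $\bar a$, or $\tau$. Keys $j,k,l$ come from a denumerable set, and $d$ ranges over the directions $\mathrm L$ and $\mathrm R$.

**Definition 3.1 (Processes and transitions [4]).** Processes are given by
$$X,Y ::= \mathbf 0 \;\;\big|\;\; \alpha.X \;\;\big|\;\; \alpha[k].X \;\;\big|\;\; X+Y \;\;\big|\;\; (X\mid Y) \;\;\big|\;\; X\backslash a .$$
A process is *standard* if its set of keys $\mathsf{keys}(X)$ is empty, and $P,Q$ range over standard processes. Forward transitions carry proof labels $\theta$, each with an action and a key. They are generated by the axiom $\alpha.P\xrightarrow{\alpha[k]}\alpha[k].P$ and by the following rules, where $X\xrightarrow{\theta}X'$:

- $\alpha[j].X\xrightarrow{\theta}\alpha[j].X'$, if the key of $\theta$ is not $j$;
- $X\backslash a\xrightarrow{\theta}X'\backslash a$, if the action of $\theta$ is neither $a$ nor $\bar a$;
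- $X+Q\xrightarrow{+_{\mathrm L}\theta}X'+Q$, and symmetrically;
- $X\mid Y\xrightarrow{|_{\mathrm L}\theta}X'\mid Y$, if the key of $\theta$ is not in $Y$, and symmetrically;
- $X\mid Y\xrightarrow{\langle|_{\mathrm L}\theta,\,|_{\mathrm R}\theta'\rangle}X'\mid Y'$ with action $\tau$, if $Y\xrightarrow{\theta'}Y'$ and $\theta,\theta'$ have the same key and complementary actions other than $\tau$.

Backward transitions play no role in KP or DP bisimulation. From now on transitions are forward, and every process is obtained by a *run*, that is, a sequence of transitions, from a standard process called its *origin*. A transition *fires* one or two prefixes and gives them a fresh key, which can be chosen freely. The *action of a key* is that of the transition which introduced it. Note that the continuation of an unkeyed prefix is standard, and that a sum has at most one non-standard summand.

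**Definition 3.2 (Order on keys [14], causes).** Let $\mathrm{ord}(X)$ contain $(j,k)$ when a prefix with key $k$ occurs in the continuation of a prefix with key $j$. We write $\le_X$ for its reflexive and transitive closure, and $\max(X)$ for the set of maximal keys. The *causes* of a transition $t:X\to X'$ with key $k$ are
$$\mathsf{ca}(t)=\{j\in\mathsf{keys}(X) : j<_{X'}k\}.$$

The transition $t$ only adds pairs of the form $(j,k)$ to $\mathrm{ord}(X)$. Hence the order on older keys is unchanged, and
$$\max(X')=(\max(X)\setminus\mathsf{ca}(t))\cup\{k\}.\tag{1}$$

The definitions in [4] are phrased with events, which are classes of transitions sharing a proof label. The following result lets us use keys instead.

**Fact 3.3 ([4, Sect. 6.2 and App. D]).** Taking keys is a bijection from the past events of $X$ to $\mathsf{keys}(X)$. It carries the causal order on events exactly to $\le_X$.

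**Definition 3.4 (Dependence [4]).** On labels of transitions with a common origin, $\otimes$ is the least symmetric relation such that:

- $\alpha[k]\otimes\theta$ and $+_{\mathrm L}\theta\otimes+_{\mathrm R}\theta'$;
- $|_{\mathrm L}\theta\otimes|_{\mathrm R}\theta'$ if $\theta$ and $\theta'$ have the same key;
- $+_d\theta\otimes+_d\theta'$ and $|_d\theta\otimes|_d\theta'$ if $\theta\otimes\theta'$;
- $|_d\theta\otimes\langle|_{\mathrm L}\theta_{\mathrm L},|_{\mathrm R}\theta_{\mathrm R}\rangle$ if $\theta\otimes\theta_d$;
- $\langle|_{\mathrm L}\theta_{\mathrm L},|_{\mathrm R}\theta_{\mathrm R}\rangle\otimes\langle|_{\mathrm L}\theta'_{\mathrm L},|_{\mathrm R}\theta'_{\mathrm R}\rangle$ if $\theta_d\otimes\theta'_d$ for some $d$.

In [4] the last rule also has a connectedness premise, which is automatic for transitions with a common origin [4, Sect. 4]. The next lemma, proved in Appendix A, spells out how dependence determines causes.

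**Lemma 3.5 (Causes from dependence).** Let $t_1\cdots t_s$ be a run with proof labels $\theta_1,\dots,\theta_s$ and keys $k_1,\dots,k_s$, and let $i<s$.

1. $k_i\in\mathsf{ca}(t_s)$ iff there are $i=i_0<\dots<i_r=s$ with $\theta_{i_0}\otimes\theta_{i_1},\ \dots,\ \theta_{i_{r-1}}\otimes\theta_{i_r}$.
2. If $k_i$ is maximal in the source of $t_s$, then $k_i\in\mathsf{ca}(t_s)$ iff $\theta_i\otimes\theta_s$.

### 3.2 KP and DP Bisimulations

**Definition 3.6 (Triples and answers).** A *triple* $(X,Y,f)$ consists of two processes and an action-preserving bijection $f:\mathsf{keys}(X)\to\mathsf{keys}(Y)$. Its *inverse* is $(Y,X,f^{-1})$. Let $t:X\to X'$ and $u:Y\to Y'$ have keys $k$ and $l$. We say that $u$ *answers $t$ on* $T\subseteq\mathsf{keys}(X)$ if they have the same action and
$$\forall j\in T,\qquad j\in\mathsf{ca}(t)\iff f(j)\in\mathsf{ca}(u).$$
The *extended triple* is $(X',Y',f\cup\{k\mapsto l\})$.

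**Definition 3.7 (Bisimulation for a policy).** A *policy* assigns to each triple $(X,Y,f)$ one or more *test sets* $T\subseteq\mathsf{keys}(X)$. A *bisimulation* for the policy is a set $\mathcal R$ of triples, closed under inverse, with the following property. For every $(X,Y,f)\in\mathcal R$, every transition $t$ of $X$ and every test set $T$, some transition of $Y$ answers $t$ on $T$ with the extended triple in $\mathcal R$. Standard processes $P,Q$ are *bisimilar* if some bisimulation contains $(P,Q,\emptyset)$.

We write $\sim_{\mathsf{KP}}$ for bisimilarity with the single test set $\mathsf{keys}(X)$, and $\sim_{\mathsf{DP}}$ for bisimilarity with the single test set $\max(X)$.

On standard processes these are the relations of [4], read through Fact 3.3. For KP, an order isomorphism $f$ extends to an order isomorphism exactly when $u$ answers $t$ on all keys. For DP, the condition in [4] is that $e\otimes[t]\iff f(e)\otimes[u]$ for each maximal event $e$. Suppose $f$ maps $\max(X)$ onto $\max(Y)$. By Lemma 3.5(2), that condition then says that $u$ answers $t$ on $\max(X)$. By (1), the extended map again sends maximal keys onto maximal keys. The two games from $(P,Q,\emptyset)$ are therefore the same.

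An answer on a set is an answer on its subsets, so $\sim_{\mathsf{KP}}$ implies bisimilarity for every policy.

## 4 Separating KP and DP Bisimulations

An event stops being maximal when its first consequence occurs. DP bisimulation does not check its later consequences, and two small processes suffice to exploit this.

**Example 4.1.** Consider
$$P=a.\tau\mid\tau,\qquad Q=(a.(\tau\mid c)\mid c\mid\bar c)\backslash c .$$
In both processes, let $x$ be the firing of the $\tau$ prefix under $a$. In $P$, let $y$ be the firing of the other $\tau$ prefix. In $Q$, let $y$ and $z$ be the synchronisations of $\bar c$ with the outer and the inner $c$ respectively; these exclude each other. Then $a$ is the only cause of $x$ and of $z$, while $a$ and $y$ have no causes.

The *observation* of a transition in a run is its action, together with the positions in the run of those of its causes that are maximal in its source. The table lists all maximal runs, up to the choice of keys.

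| Observations | Runs of $P$ | Runs of $Q$ |
|---|---|---|
| $(a,\emptyset)\ (\tau,\{1\})\ (\tau,\emptyset)$ | $axy$ | $axy,\ axz,\ azx$ |
| $(a,\emptyset)\ (\tau,\emptyset)\ (\tau,\{1\})$ | $ayx$ | $ayx$ |
| $(\tau,\emptyset)\ (a,\emptyset)\ (\tau,\{2\})$ | $yax$ | $yax$ |

In $axz$ and $azx$ the last transition is caused by $a$, but $a$ is no longer maximal by then.

Relate a run of $P$ to a run of $Q$, maximal or not, when they have the same observations, and match their keys by position. The table shows that the possible next observations of a run depend only on its observations so far, and are the same for both processes. These triples and their inverses therefore form a DP bisimulation.

On the other hand, $a$ causes two events in the run $axz$ of $Q$, and at most one in any run of $P$. So no KP bisimulation contains $(P,Q,\emptyset)$.

This proves the following.

**Theorem 4.2 (Separation).** On standard processes, ${\sim_{\mathsf{KP}}}\subsetneq{\sim_{\mathsf{DP}}}$. DP bisimilar processes need not even generate the same labelled partial orders.

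Runs of length three are needed for such an example, since every past event is maximal when the first two transitions are taken. Repeated actions, however, are not needed.

**Example 4.3.** Consider
$$P'=(a.(b\mid c)\mid c\mid\bar c)\backslash c,\qquad Q'=(a.((b\mid c)+b)\mid c\mid\bar c)\backslash c .$$
No run performs an action twice. Relate two processes when they have performed the same set of actions. Every transition then has an answer with the same causes, with one exception: $Q'$ has fired its right-hand $b$, and $P'$ synchronises using its inner $c$. In that case $a$ is not maximal, so $Q'$ can answer with its outer $c$. Hence $P'\sim_{\mathsf{DP}}Q'$. After $a$ and $b$, however, $P'$ always has a $\tau$ caused by $a$ and $Q'$ may have none. Hence $P'\not\sim_{\mathsf{KP}}Q'$.

**Remark 4.4.** The argument in [4, App. E] asserts that every map built by the DP game preserves order, but checks only pairs made of a maximal event and the new event. The assertion fails even when $a.(b\mid b)\mid b$ plays against itself: after $a$ and one inner $b$, the other inner $b$ can be answered by the outer one.

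## 5 Recovering KP Bisimulation from Entangled Keys

In both examples, the continuation of $a$ shares a private name with the rest of the process. This section shows that there is no other obstruction.

**Definition 5.1 (Entanglement).** An occurrence of a prefix, keyed or not, is *entangled* if it lies under a restriction $\backslash a$ such that $a$ or $\bar a$ occurs free in its continuation. A key is entangled if some prefix carrying it is. We write $\mathsf{ent}(X)$ for the set of entangled keys of $X$, and let
$$E(X,Y,f)=\mathsf{ent}(X)\cup f^{-1}(\mathsf{ent}(Y)).$$

Entanglement can be read off the origin. In Example 4.1 the only entangled prefix is the $a$ of $Q$. Communicating on a restricted name does not by itself entangle a prefix: $(c.a\mid c.b\mid\bar c)\backslash c$ has no entangled prefix.

**Definition 5.2 (EDP bisimulation).** *Entangled DP (EDP) bisimilarity*, written $\sim_{\mathsf{EDP}}$, is bisimilarity with the single test set $\max(X)\cup E(X,Y,f)$.

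**Theorem 5.3 (KP and EDP coincide).** For all standard $P$ and $Q$, we have $P\sim_{\mathsf{KP}}Q\iff P\sim_{\mathsf{EDP}}Q$.

The proof is in Appendix B, and its idea is as follows. When two unentangled transitions are matched, each target is a parallel composition $L_i\mid C_i$, where $L_i$ is the released continuation. The new event stays maximal while $L_i$ is left untouched, so the game compares $C_1$ with $C_2$ in isolation. The challenger can also exhaust the prefixes available in $C_1$, never using their continuations, and so compare $L_1$ with $L_2$ in isolation. Composing the two strategies gives a new strategy that respects all consequences of the new event.

We can now say when the statement of [4] does hold.

**Corollary 5.4 (KP and DP without entanglement).** If the standard processes $P$ and $Q$ have no entangled prefix, then $P\sim_{\mathsf{KP}}Q\iff P\sim_{\mathsf{DP}}Q$. This applies in particular to all processes without restriction.

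By Example 4.1, a single entangled prefix in just one of the two processes can break this equivalence.

**Corollary 5.5 (Fragments of CCS).** Consider the fragment generated by $\mathbf 0$, prefixing, and any selection of sum, parallel composition and restriction. KP and DP bisimilarity agree on it iff parallel composition or restriction is omitted.

Theorem 5.3 and Corollary 5.4 also extend to guarded recursion (Remark B.9).

**Remark 5.6.** By Lemma 3.5, testing a non-maximal key means looking for a *chain* of dependent labels. Requiring $\otimes$ itself to be preserved would be too strong. The processes $(a.c\mid\bar c.b)\backslash c$ and $(a.c.b\mid\bar c)\backslash c$ are KP bisimilar, as each performs only the causal chain $a,\tau,b$. Yet the labels of $a$ and $b$ are dependent only in the second.

## 6 An Exact Hierarchy Between DP and KP

One might hope to avoid the extra tests by looking a little deeper into the past, or by choosing a few past events well. The next policy allows both.

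**Definition 6.1 (Bounded tests, rank).** Let $\mathrm{top}_h(X)$ be the set of keys $j$ for which there is no chain $j<_Xj_1<_X\dots<_Xj_{h+1}$. We write $\sim_{m,h}$ for bisimilarity with test sets
$$\mathrm{top}_h(X)\cup S,\qquad\text{for all } S\subseteq\mathsf{keys}(X)\text{ with }|S|\le m .$$
The *rank* of a pair $(P,Q)$ is the largest size of $E(X,Y,f)$ over the triples whose processes have origins $P$ and $Q$.

Thus ${\sim_{0,0}}={\sim_{\mathsf{DP}}}$. The challenger may choose $S$ afresh at each transition, knowing the whole triple and the transition to be played. The rank is at most the total number of entangled prefixes in $P$ and $Q$.

**Definition 6.2 (Separating family).** For $n\ge1$ and $h\ge0$, let $R_i=a_i.(b^h.d_i\mid c)$, where $b^h$ stands for $h$ consecutive $b$ prefixes and all names are distinct. With products denoting parallel composition over $1\le i\le n$, let
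$$P_{n,h}=\Big(\prod_i R_i\ \Big|\ \prod_i(\bar d_i\mid c)\ \Big|\ (\bar c+w)\Big)\backslash c\backslash d_1\cdots\backslash d_n,$$
$$Q_{n,h}=\Big(\prod_i R_i\ \Big|\ \prod_i\big((\bar d_i\mid c)+\bar d_i\big)\ \Big|\ (\bar c+w)\Big)\backslash c\backslash d_1\cdots\backslash d_n .$$

The process $Q_{n,h}$ can lose all its causeless synchronisations on $c$ while $\bar c$ is still available, but only once every $a_i$ lies deep in the past. It can then imitate such a synchronisation by using the $c$ under any $a_i$ that is not being tested. Both theorems below are proved in Appendix C.

**Theorem 6.3 (Bounded tests never suffice).** For all $n\ge1$ and $h\ge0$, we have $P_{n,h}\sim_{n-1,h}Q_{n,h}$ and $P_{n,h}\not\sim_{\mathsf{KP}}Q_{n,h}$.

**Theorem 6.4 (Exact threshold).** The relations $\sim_{m,0}$ and $\sim_{\mathsf{KP}}$ agree on all pairs of rank at most $n$ iff $m\ge n$. Moreover,
$${\sim_{\mathsf{DP}}}={\sim_{0,0}}\supsetneq{\sim_{1,0}}\supsetneq{\sim_{2,0}}\supsetneq\cdots\qquad\text{and}\qquad\bigcap_m{\sim_{m,0}}={\sim_{\mathsf{KP}}}.$$

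## 7 Conclusion

Dependence on maximal events captures history preservation as long as no prefix separates a private name from its restriction. In general, it is enough to remember the events that do so, and the resulting number of tests cannot be lowered in the worst case.

Two questions remain. For processes with at most $n$ entangled prefixes *each*, our results place the required number of tests between $n$ and $2n$, and we do not know its exact value. It would also be useful to revisit the definition for the applied $\pi$-calculus [3] in the light of Example 4.1. We prove nothing about that calculus, where scope extrusion makes entanglement a dynamic property.

## A Section 3: Proof of Lemma 3.5

Call two prefix occurrences *parallel* if they lie on opposite sides of some parallel composition. Let $\theta,\theta'$ be labels with different keys, of transitions with a common origin. We claim that $\theta\otimes\theta'$ iff some prefix fired by the first transition and some prefix fired by the second are not parallel.

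The proof is by induction on the origin. If either label has the form $\alpha[k]$, no binary operator lies above its prefix. That prefix is then parallel to nothing, and the labels are dependent. Otherwise all the fired prefixes lie below the topmost binary operator, and there are two cases.

- **Sum.** If the labels choose opposite sides, they are dependent and their prefixes are not parallel. If they choose the same side, we use the induction hypothesis.
- **Parallel composition.** The keys differ, so the labels are dependent iff they have dependent components on a common side. Prefixes on opposite sides are parallel, and the induction hypothesis deals with each side.

Now let $X$ be the target of the run, and let $i<i'$. The prefixes fired by $t_i$ and $t_{i'}$ are distinct and keyed in $X$, so they do not lie on opposite sides of a sum. A prefix fired later cannot enclose one fired earlier. Hence two such prefixes fail to be parallel exactly when the earlier encloses the later. By the claim,
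$$\theta_i\otimes\theta_{i'}\iff(k_i,k_{i'})\in\mathrm{ord}(X).$$
Every pair in $\mathrm{ord}(X)$ goes from an earlier key to a later one, which gives item 1. If $k_i$ is maximal in the source of $t_s$, a chain from $k_i$ to $k_s$ has no intermediate key, which gives item 2. ∎

## B Section 5: Additional Material and Proofs

We move the EDP game to terms that record only the causes still being tested. We then show that winning it implies winning the game that records all causes, and translate back.

### B.1 Marked Terms

Fix two disjoint infinite sets of *marks* $p,q$, the *permanent* and the *transient* ones. A *flagged process* is a standard process in which every prefix occurrence carries a bit, its flag. A prefix is *unguarded* if it is not in the continuation of another.

A *marked term* is a flagged process in which each unguarded prefix also carries a finite set of marks, written $\alpha^A.P$. We write $P^A$ for $P$ with the set $A$ on all its unguarded prefixes. A term is *permanent* if all its marks are. It is *well flagged* if all its entangled prefixes have flag 1; its other prefixes may have either flag.

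**Definition B.1 (Steps).** Steps $M\xrightarrow{\alpha,A,\sigma}M'$ are generated by the axiom
$$\alpha^A.P\xrightarrow{\alpha,A,\sigma}P^\bullet,$$
where $\sigma$ is the flag of the prefix and $\bullet$ is a placeholder for a set of marks, and by the usual CCS rules:

- a step from $M$ to $M'$ gives steps with the same label from $M+N$ to $M'$ and from $M\mid N$ to $M'\mid N$, and symmetrically;
- it gives a step with the same label from $M\backslash a$ to $M'\backslash a$, if its action is neither $a$ nor $\bar a$;
- steps $M\xrightarrow{\lambda,A,\sigma}M'$ and $N\xrightarrow{\bar\lambda,B,\sigma'}N'$ with $\lambda\ne\tau$ give $M\mid N\xrightarrow{\tau,\,A\cup B,\,\sigma\vee\sigma'}M'\mid N'$.

We write $M'\langle B\rangle$ for the marked term obtained by replacing $\bullet$ with $B$.

A term has finitely many steps. Subterms of well flagged terms are well flagged. So are the targets of their steps, because a surviving prefix keeps its continuation and its enclosing restrictions. The rules never inspect marks, which gives two further properties.

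- **(Map)** Let $\varphi$ be a function on finite sets with $\varphi(A\cup B)=\varphi(A)\cup\varphi(B)$. Let $\varphi M$ be $M$ with $\varphi$ applied to each set, leaving $\bullet$ alone. The steps of $\varphi M$ are exactly $\varphi M\xrightarrow{\alpha,\varphi(A),\sigma}\varphi M'$, for the steps $M\xrightarrow{\alpha,A,\sigma}M'$. We write $M-K$ in the case $\varphi(A)=A\setminus K$.
- **(Cut)** Let $\mathsf{cut}_pM$ be $M$ with $\mathbf 0$ in place of each $\alpha^A.P$ such that $p\in A$. Its steps are exactly $\mathsf{cut}_pM\xrightarrow{\alpha,A,\sigma}\mathsf{cut}_pM'$, for the steps $M\xrightarrow{\alpha,A,\sigma}M'$ with $p\notin A$.

Let $\equiv$ be the least equivalence that is preserved by parallel composition and restriction, makes parallel composition commutative and associative, and satisfies
$$M\mid D\equiv M\ \text{ if $D$ has no step},\qquad (M\mid N)\backslash a\equiv M\mid(N\backslash a)\ \text{ if neither $a$ nor $\bar a$ is free in }M .$$
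Here $\bullet$ is treated like any other annotation. Inspecting each law shows that $\equiv$-related terms have equally labelled steps with $\equiv$-related targets. The side conditions do not depend on annotations, so $\equiv$ is preserved by replacing $\bullet$ and by the maps $\varphi$.

### B.2 Separating a Continuation from Its Context

A transient mark represents a key that is tested only while it is maximal. It is therefore erased when a step uses it. Accordingly, let
$$M'[A,p]=M'\langle A\cup\{p\}\rangle-\{q\in A: q\text{ is transient}\}.$$

**Definition B.2 (Marked bisimulation).** A symmetric relation $\mathcal S$ on marked terms is a *marked bisimulation* if, whenever $M\,\mathcal S\,N$ and $M\xrightarrow{\alpha,A,\sigma}M'$, there are a step $N\xrightarrow{\alpha,A,\sigma'}N'$ and a mark $p$ such that:

- $p$ occurs in neither $M$ nor $N$;
- $p$ is permanent iff $\sigma\vee\sigma'=1$;
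- $M'[A,p]\ \mathcal S\ N'[A,p]$.

We write $\approx$ for the largest marked bisimulation.

The relation $\approx$ is invariant under permutations of marks that respect the two sorts. For $\approx$ we may thus take $p$ to be any fresh mark of the right sort. The composite ${\equiv}\,{\approx}\,{\equiv}$ is a marked bisimulation, so $\approx$ is closed under $\equiv$ on both sides. We never use transitivity of $\approx$.

**Lemma B.3 (Erasing and cutting).** If $M\approx N$, then $M-\{p\}\approx N-\{p\}$ and $\mathsf{cut}_pM\approx\mathsf{cut}_pN$.

*Proof.* We show that each of the two families of pairs is a marked bisimulation. By (Map) or (Cut), a step of the modified term comes from a step $M\xrightarrow{\alpha,A,\sigma}M'$, with $p\notin A$ in the second case. Answer it from $N$, using a fresh mark $q\ne p$. The answer has the same set $A$, so it induces a step of the modified $N$ with the required label. The targets are again in the family, by the identities
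$$(M'-\{p\})[A\setminus\{p\},q]=M'[A,q]-\{p\},$$
$$(\mathsf{cut}_pM')[A,q]=\mathsf{cut}_p(M'[A,q])\quad\text{if }p\notin A,$$
and their counterparts for $N'$. ∎

The next lemma is where the definition of entanglement is needed.

**Lemma B.4 (Splitting).** Let $M$ be well flagged and permanent, and let $M\xrightarrow{\alpha,A,0}M'$. Then $M'\equiv L^\bullet\mid C$ for a well flagged process $L$ and a well flagged permanent term $C$.

*Proof.* Let $L$ be the continuation of the fired prefix, or the parallel composition of both continuations for a synchronisation. Let $C$ be $M'$ with those continuations replaced by $\mathbf 0$. Each prefix of $L$ or $C$ has the same continuation as in $M$, and no new enclosing restriction. So both are well flagged, and $C$ is permanent.

We prove $M'\equiv L^\bullet\mid C$ by induction on the derivation of the step. For the axiom, $P^\bullet\equiv P^\bullet\mid\mathbf 0$. The sum rules leave the target unchanged. The parallel and synchronisation rules need only commutativity and associativity.

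For a restriction $\backslash a$, the fired prefixes lie under it and have flag 0, so they are not entangled. Hence neither $a$ nor $\bar a$ is free in $L$. If the premise has target $\equiv L^\bullet\mid C_0$, we conclude with $(L^\bullet\mid C_0)\backslash a\equiv L^\bullet\mid(C_0\backslash a)$. ∎

**Lemma B.5 (Isolation).** Let $C_1,C_2$ be permanent terms, $A$ a finite set of permanent marks, and $p$ a transient mark. If
$$L_1^{A\cup\{p\}}\mid C_1\ \approx\ L_2^{A\cup\{p\}}\mid C_2,\tag{2}$$
then $C_1\approx C_2$ and $L_1^A\approx L_2^A$.

*Proof.* Apply $\mathsf{cut}_p$ to (2). This leaves $C_i$ unchanged and turns $L_i^{A\cup\{p\}}$ into a term with no step. Hence $C_1\approx C_2$ by Lemma B.3 and closure under $\equiv$.

We prove the second claim by induction on the number of unguarded prefixes of $C_1$.

**$C_1$ has no step.** Then $C_2$ has none either, since $C_1\approx C_2$. Removing both by $\equiv$ gives $L_1^{A\cup\{p\}}\approx L_2^{A\cup\{p\}}$. Erasing $p$ by Lemma B.3 gives the claim.

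**$C_1\xrightarrow{\beta,B,\sigma}C_1'$.** This gives a step of the left side of (2). Its answer carries the same set $B$, which is permanent and so does not contain $p$. The answer therefore fires no prefix of $L_2$, and comes from a step $C_2\xrightarrow{\beta,B,\sigma'}C_2'$. No mark is erased. For a fresh $q\notin A\cup\{p\}$ of the appropriate sort, we obtain
$$L_1^{A\cup\{p\}}\mid C_1'\langle B\cup\{q\}\rangle\ \approx\ L_2^{A\cup\{p\}}\mid C_2'\langle B\cup\{q\}\rangle .$$
Applying $\mathsf{cut}_q$ gives (2) with $D_i=\mathsf{cut}_q(C_i'\langle B\cup\{q\}\rangle)$ in place of $C_i$. The cut removes all newly unguarded prefixes, and with them all occurrences of $q$. So $D_1$ and $D_2$ are permanent. The unguarded prefixes of $D_1$ are among those of $C_1$ and exclude the ones just fired, so the induction hypothesis applies. ∎

### B.3 Recomposing Strategies

We now define, on permanent terms, the approximants of the game that forgets nothing. The relation $\simeq_0$ holds for all pairs. We let $M\simeq_{r+1}N$ if every step $M\xrightarrow{\alpha,A,\sigma}M'$ has an answer $N\xrightarrow{\alpha,A,\sigma'}N'$ with
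$$M'\langle A\cup\{p\}\rangle\simeq_rN'\langle A\cup\{p\}\rangle$$
for some permanent $p$ not in $M$ or $N$, and symmetrically.

By induction on $r$, the relation $\simeq_r$ is invariant under permutations of permanent marks, so any fresh $p$ may be used. Likewise it is closed under $\equiv$, and it contains $\simeq_{r+1}$.

**Lemma B.6 (Compositionality).**

1. Let $\varphi(A)=B_*\cup\bigcup_{q\in A}B_q$, where $B_*$ and all $B_q$ are finite sets of permanent marks. If $M\simeq_rN$, then $\varphi M\simeq_r\varphi N$.
2. If $M_1\simeq_rN_1$ and $M_2\simeq_rN_2$, then $M_1\mid M_2\simeq_rN_1\mid N_2$.

*Proof.* Both items are proved by induction on $r$. The case $r=0$ is trivial, and we treat $r+1$.

1. A step of $\varphi M$ comes from some $M\xrightarrow{\alpha,A,\sigma}M'$. Take its answer, with target $N'$ and fresh mark $p$. Choose a permanent $p'$ not in $\varphi M$ or $\varphi N$, and define $\psi$ like $\varphi$ but with $B_p=\{p'\}$. As $p$ occurs in neither $M'$ nor $A$,
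$$\psi(M'\langle A\cup\{p\}\rangle)=(\varphi M')\langle\varphi(A)\cup\{p'\}\rangle,$$
and similarly for $N'$. The induction hypothesis for $\psi$ relates these two terms by $\simeq_r$.

2. Choose a permanent $p$ fresh for all four terms. A step of $M_1$ alone is answered by $N_1$. We conclude by the induction hypothesis and $M_2\simeq_rN_2$. Steps of $M_2$ alone are symmetric.

   Suppose the step synchronises steps of $M_1$ and $M_2$, with sets $A_1,A_2$ and targets $M_1',M_2'$. Their answers have complementary actions, so they synchronise with the same set $A=A_1\cup A_2$. We have $M_i'\langle A_i\cup\{p\}\rangle\simeq_rN_i'\langle A_i\cup\{p\}\rangle$ for $i=1,2$. Apply item 1 with $B_*=\emptyset$, $B_p=A\cup\{p\}$, and $B_q=\{q\}$ for $q\neq p$. This gives $M_i'\langle A\cup\{p\}\rangle\simeq_rN_i'\langle A\cup\{p\}\rangle$. The induction hypothesis then relates the two parallel compositions. ∎

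**Proposition B.7 (Forgetting is harmless).** Let $M$ and $N$ be well flagged and permanent. If $M\approx N$, then $M\simeq_rN$ for all $r$.

*Proof.* We use induction on $r$, for all such pairs at once. The case $r=0$ is trivial. For $r+1$, by symmetry it suffices to consider a step $M\xrightarrow{\alpha,A,\sigma}M'$. Take an answer $N\xrightarrow{\alpha,A,\sigma'}N'$ and a mark $p$ as in Definition B.2. The set $A$ is permanent, so nothing is erased and
$$M'\langle A\cup\{p\}\rangle\approx N'\langle A\cup\{p\}\rangle .$$

**$\sigma\vee\sigma'=1$.** Then $p$ is permanent. Both terms are well flagged and permanent, and the induction hypothesis relates them by $\simeq_r$.

**$\sigma=\sigma'=0$.** Then $p$ is transient. Lemma B.4 gives $M'\equiv L_1^\bullet\mid C_1$ and $N'\equiv L_2^\bullet\mid C_2$, so (2) holds. By Lemma B.5, $C_1\approx C_2$ and $L_1^A\approx L_2^A$. These four terms are well flagged and permanent, so the induction hypothesis gives $C_1\simeq_rC_2$ and $L_1^A\simeq_rL_2^A$.

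Let $q$ be a fresh permanent mark. Lemma B.6(1), with $\varphi(B)=B\cup\{q\}$, gives $L_1^{A\cup\{q\}}\simeq_rL_2^{A\cup\{q\}}$. By Lemma B.6(2),
$$M'\langle A\cup\{q\}\rangle\equiv L_1^{A\cup\{q\}}\mid C_1\ \simeq_r\ L_2^{A\cup\{q\}}\mid C_2\equiv N'\langle A\cup\{q\}\rangle,$$
as required. ∎

### B.4 Proof of Theorem 5.3 and Its Corollaries

From a process $X$ we build a term $[\![X]\!]$, using keys as marks, in four stages.

1. Give flag 1 to exactly the entangled prefixes.
2. Replace each sum that has a non-standard summand by that summand.
3. Take each unkeyed prefix that is under no other unkeyed prefix. Mark it with all keys $j$ such that $j\le_Xj'$ for the key $j'$ of some prefix enclosing it.
4. Replace each $\alpha[k].Z$ by $Z$.

The result is well flagged, since the remaining prefixes keep their continuations and their enclosing restrictions.

**Lemma B.8 (Operational correspondence).** Let $k\notin\mathsf{keys}(X)$. Each transition $t:X\to X'$ with action $\alpha$ and key $k$ gives a step $[\![X]\!]\xrightarrow{\alpha,\mathsf{ca}(t),\sigma}M'$ such that
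$$[\![X']\!]=M'\langle\mathsf{ca}(t)\cup\{k\}\rangle\qquad\text{and}\qquad\sigma=1\iff k\in\mathsf{ent}(X').$$
Every step of $[\![X]\!]$ arises in this way.

*Proof.* First ignore marks and flags. By structural induction, $X$ and $[\![X]\!]$ can fire the same prefixes or pairs of prefixes, with corresponding targets. Indeed, the side conditions on keys hold because $k$ is fresh, and a keyed prefix passes transitions on unchanged. A sum with a non-standard summand can move only in that summand. When a standard sum moves, its other summand is discarded both by the step and by stage 2. The remaining rules are the same in the two systems.

Entanglement does not depend on keys. So flags are unchanged, and $\sigma$ is as stated.

It remains to check the marks. The pairs added to $\mathrm{ord}(X)$ are the $(j',k)$ such that $j'$ is the key of a prefix enclosing a fired one. Thus $\mathsf{ca}(t)$ is the union of the sets carried by the fired prefixes. A newly unguarded prefix is enclosed by $k$ and otherwise only by keys below $k$, so it is marked with $\mathsf{ca}(t)\cup\{k\}$. Every other unguarded prefix keeps its enclosing keys, and hence its marks. ∎

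*Proof of Theorem 5.3.* ($\Rightarrow$) A KP bisimulation is an EDP bisimulation.

($\Leftarrow$) Let $\mathcal R$ be an EDP bisimulation containing $(P,Q,\emptyset)$. Keep only the triples with $f(\max(X))=\max(Y)$. By (1), this property is preserved by answers on $\max(X)$, so we still have an EDP bisimulation.

**From $\mathcal R$ to $\approx$.** For $(X,Y,f)\in\mathcal R$, write $E=E(X,Y,f)$ and $W=\max(X)\cup E$. The corresponding sets for the inverse triple are $f(E)$ and $f(W)$. A *coding* is an injection $g$ from $W$ to marks such that $g(j)$ is permanent iff $j\in E$. For any injection $g$ defined on some keys, put $\varphi_g(A)=g(A\cap\operatorname{dom}g)$. Let $\mathcal S$ consist of the pairs
$$(M,N)=\big(\varphi_g[\![X]\!],\ \varphi_{g\circ f^{-1}}[\![Y]\!]\big),$$
for all triples in $\mathcal R$ and all their codings. This relation is symmetric. We show that it is a marked bisimulation.

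By (Map) and Lemma B.8, a step $M\xrightarrow{\alpha,A,\sigma}M'$ comes from a transition $t:X\to X'$ with some key $k$, and $A=g(\mathsf{ca}(t)\cap W)$. Let $u:Y\to Y'$ answer $t$ on $W$, with the extended triple $(X',Y',f')$ in $\mathcal R$. Then $u$ induces a step $N\xrightarrow{\alpha,A,\sigma'}N'$ with the same set $A$.

Let $E'$ and $W'$ be the sets of the extended triple. We have $E'=E\cup\{k\}$ if $\sigma\vee\sigma'=1$, and $E'=E$ otherwise. By (1),
$$W'=(W\setminus Z)\cup\{k\},\qquad\text{where }Z=(\mathsf{ca}(t)\cap W)\setminus E .$$
Note that $g(Z)$ is exactly the set of transient marks in $A$. Choose $p\notin g(W)$, permanent iff $\sigma\vee\sigma'=1$. Let $g'$ agree with $g$ on $W\setminus Z$ and send $k$ to $p$. It is a coding for the extended triple, and Lemma B.8 gives
$$\varphi_{g'}[\![X']\!]=M'[A,p],\qquad\varphi_{g'\circ f'^{-1}}[\![Y']\!]=N'[A,p].$$
So $\mathcal S$ is a marked bisimulation, and $[\![P]\!]\approx[\![Q]\!]$. These terms are well flagged and have no marks. By Proposition B.7, $[\![P]\!]\simeq_r[\![Q]\!]$ for all $r$.

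**From the approximants to KP.** Let $\mathcal R'$ consist of the triples $(X,Y,f)$ for which some injection $g$ from $\mathsf{keys}(X)$ to permanent marks satisfies
$$\varphi_g[\![X]\!]\simeq_r\varphi_{g\circ f^{-1}}[\![Y]\!]\quad\text{for all }r .$$
This set contains $(P,Q,\emptyset)$ and is closed under inverse. Take such a triple, a transition $t$ of $X$ with key $k$, and a permanent mark $p$ outside the range of $g$.

For each $r$, the step induced by $t$ has an answer whose target, completed with $p$, is related to that of the step by $\simeq_r$. There are finitely many possible answers and the relations $\simeq_r$ decrease, so one answer works for all $r$. By Lemma B.8, it comes from a transition $u$ of $Y$. The two steps carry the same set of marks, so $f(\mathsf{ca}(t))=\mathsf{ca}(u)$. Thus $u$ answers $t$ on all keys, and $g\cup\{k\mapsto p\}$ shows that the extended triple is in $\mathcal R'$. Hence $\mathcal R'$ is a KP bisimulation. ∎

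*Proof of Corollary 5.4.* The set $E(X,Y,f)$ is empty for all triples with origins $P$ and $Q$, in either order. So the DP and EDP games from $(P,Q,\emptyset)$ are the same, and Theorem 5.3 applies. ∎

*Proof of Corollary 5.5.* Example 4.1 uses no sum, so it covers both fragments that have parallel composition and restriction. Fragments without restriction are covered by Corollary 5.4. Without parallel composition, every keyed prefix encloses the next prefix to be fired. Then $\mathsf{ca}(t)=\mathsf{keys}(X)$ for every transition $t$ of $X$, so all tests succeed and all policies agree. ∎

**Remark B.9 (Guarded recursion).** Suppose standard processes may be infinite terms, provided every infinite branch meets infinitely many prefixes. This includes the unfoldings of guarded recursive definitions. A run introduces finitely many keys, so by König's lemma the part of a process above its unkeyed prefixes is finite. That is the only finiteness used in this appendix: it supports the inductions in Lemmas B.5 and B.8, and it bounds the number of steps of a term. Hence Theorem 5.3 and Corollary 5.4 hold for these terms, with bisimilarity as in Definition 3.7.

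## C Section 6: Proofs

*Proof of Theorem 6.3.* We first describe all transitions of the processes reachable from $P_{n,h}$ and $Q_{n,h}$. They are of two kinds.

- **Thread moves.** Thread $i$ performs $a_i$, then $h$ actions $b$, then a synchronisation on $d_i$. The causes of each move are exactly the earlier moves of its thread. The next move of an unfinished thread is always available on both sides, since both summands of $(\bar d_i\mid c)+\bar d_i$ offer $\bar d_i$.
- **Exits.** An exit uses the component $\bar c+w$, so a run has at most one, and it causes nothing. It is one of the following:
  - the action $w$, which has no causes;
  - an *$i$-exit*, synchronising with the $c$ of $R_i$, whose only cause is $a_i$;
  - a *free exit*, synchronising with a $c$ outside all the $R_i$, which has no causes.

Suppose no exit has occurred. Then $w$ is available, and the $i$-exit is available iff $a_i$ has occurred. On the side of $P_{n,h}$, a free exit is always available. On the side of $Q_{n,h}$, one is available unless all $n$ threads have finished using the right-hand summands $\bar d_i$. In that case we call the process *closed*.

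**The processes are not KP bisimilar.** Run $Q_{n,h}$ to a closed process $Y$. A KP bisimulation would relate $Y$ to some $X$ reachable from $P_{n,h}$. Since $Y$ can perform $w$, so can $X$, and therefore $X$ has not exited. Thus $X$ has a free exit, which is a $\tau$ transition without causes. The only $\tau$ transitions of $Y$ are $i$-exits, and each has a cause. So the free exit has no answer on all keys.

**The processes are related by $\sim_{n-1,h}$.** Take all triples $(X,Y,f)$ with origins $P_{n,h}$ and $Q_{n,h}$ such that:

- each thread has made the same number of moves in $X$ and $Y$;
- either neither process has exited, or both have, with the same action;
- $f$ matches corresponding thread moves, and matches the exits if there are any.

Add their inverses. By the description above, every transition on either side has an answer of the same kind with corresponding causes, and the extended triple stays in the set. The only exception is a free exit of $X$ when $Y$ is closed.

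In that case all threads have finished. The key of each $a_i$ has a chain of $h+1$ keys above it, so it is not in $\mathrm{top}_h(X)$. A test set $T$ therefore contains the keys of at most $n-1$ of the $a_i$. Choose $i$ whose key is not in $T$, and answer with the $i$-exit. Both transitions have action $\tau$, and their causes differ only at $a_i$, so this is an answer on $T$. The extended triple is again in the set. ∎

*Proof of Theorem 6.4.* Suppose that $m\ge n$, that $(P,Q)$ has rank at most $n$, and that $P\sim_{m,0}Q$. Restrict a witnessing bisimulation to triples with origins $P$ and $Q$, in either order. For each of them, $\max(X)\cup E(X,Y,f)$ is an allowed test set. So the restriction is an EDP bisimulation, and $P\sim_{\mathsf{KP}}Q$ by Theorem 5.3. The converse implication holds for every policy.

Now consider the pair $(P_{m+1,0},Q_{m+1,0})$. Its entangled prefixes are exactly $a_1,\dots,a_{m+1}$, on both sides. An action-preserving bijection matches $a_i$ with $a_i$, so the pair has rank $m+1$. By Theorem 6.3, it is related by $\sim_{m,0}$ and not by $\sim_{\mathsf{KP}}$. This settles the case $m<n$.

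Clearly ${\sim_{m+1,0}}\subseteq{\sim_{m,0}}$. By the first paragraph, the same pair is not related by $\sim_{m+1,0}$, so the inclusion is strict. Finally, every pair of finite processes has finite rank, so the intersection of the hierarchy is $\sim_{\mathsf{KP}}$. ∎
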